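\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Eint}{E_{\rm int}}
\newcommand{\eint}{e_{\rm int}}

\begin{document}

\title{Thermodynamics at arbitrary temperature:\\ sharp inequalities for the pressure\\ of a quantum many-body system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that fermions with a stable pair interaction of any strength obey $PV\geq \Eint+NT$, where $P$ is pressure, $V$ is volume, $\Eint$ is the interaction energy, $N$ is the particle number and $T$ is temperature. This follows from a stronger bound, in which $NT$ is replaced by an ideal-gas expression evaluated with the exact occupation numbers or the Hartree-Fock energies built from them. The stronger bound is an equality for the ideal Fermi gas at every temperature. At $T=0$ it adds a degeneracy pressure to the inequality $\Eint\leq PV$ of Il'in, Shpagina and Lychkovskiy. For bosons we prove an analogous bound, in which the added term is the pressure of Bogoliubov quasiparticles, zero-point contribution included.
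\end{abstract}

\section{Introduction}

Exact inequalities between thermodynamic quantities are among the few statements about a quantum fluid that remain reliable at strong coupling. Using Anderson's decomposition of the Hamiltonian \cite{Anderson,Khare}, Il'in, Shpagina and Lychkovskiy \cite{ISL} showed that in the ground state of a system with pair interactions
\begin{equation}\label{old}
\Eint\leq PV .
\end{equation}
This bound is confined to zero temperature. As its authors point out, it is also weak for fermions, since it misses the entire pressure of the ideal Fermi gas. We are not aware of a later strengthening of it. More precise results exist in asymptotic regimes, such as low or high density \cite{Seiringer1,Seiringer2}. For a classical gas, Wu's logarithmic Sobolev inequality for Poisson processes \cite{Wu}, applied to the Boltzmann factor, gives $PV\geq\Eint+NT$. That statement does not extend to quantum systems in general: the ideal Bose gas violates it.

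Here we extend \eqref{old} to all temperatures and add to it a nonnegative term that makes it exact for ideal gases. Theorem \ref{thmF} treats fermions and implies the closed inequality
\begin{equation}\label{closed}
P\;\geq\;\eint+\max\big\{\rho T,\;P_0(T,\mu-g\bar U\rho)\big\}.
\end{equation}
Here $\eint=\Eint/V$, $\rho=N/V$, $\mu$ is the chemical potential, $g$ is the coupling constant, $\bar U$ is an explicit constant determined by the potential, and $P_0$ is the pressure of the ideal Fermi gas. Theorem \ref{thmB} treats bosons.

In place of Anderson's removal of one particle, we remove a fraction of the particles with a beam splitter and follow the entropy. Known tools for this purpose include the concavity of reduced entropies in the particle number \cite{Lemm}, entropy power inequalities \cite{KS,DT,Aza} and logarithmic Sobolev inequalities \cite{CM}. The Hartree-Fock part of our fermionic bound rests on an inequality of the last two kinds, and for bosons we use \cite{KS,DT} directly. The term $NT$ requires an additional argument, Lemma \ref{lemSuper}, based on the fact that odd operators at the two outputs of a fermionic beam splitter anticommute.

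\section{Fermions}

\subsection{Preliminaries}

Consider fermions with $q$ internal states $\sigma$ in a $D$-dimensional periodic box, and set $\hbar=k_B=1$. The grand-canonical Hamiltonian is
\begin{equation}\label{K}
K=\sum_{k,\sigma}(\epsilon_k-\mu)\,a^\dagger_{k\sigma}a_{k\sigma}+W,\qquad
W=g\sum_{i<j}U(\bm r_i-\bm r_j),
\end{equation}
with $\epsilon_k=k^2/2m$ and $g>0$. The potential $U$ is even and bounded, and its sign is arbitrary. We assume stability, $W\geq -C\hat N$, where $\hat N$ is the number operator. We write $\hat U(k)=\int U(\bm r)e^{-ik\cdot\bm r}d\bm r$. In the thermodynamic limit $U$ is understood as the periodization of a fixed integrable potential. Singular potentials are discussed below.

With $\langle\cdot\rangle$ the Gibbs average, define
\begin{equation}
PV=T\ln\Tr e^{-K/T},\qquad N=\langle\hat N\rangle,\qquad \Eint=\langle W\rangle,\qquad n_k=\langle a^\dagger_{k\sigma}a_{k\sigma}\rangle .
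\end{equation}
At $T=0$, $-PV$ is the lowest eigenvalue of $K$ and $\langle\cdot\rangle$ is the uniform average over the ground states. We also need
\begin{equation}\label{xi}
\xi_k=\big\langle\{[a_{k\sigma},K],a^\dagger_{k\sigma}\}\big\rangle
=\epsilon_k-\mu+g\rho\,\hat U(0)-\frac gV\sum_p\hat U(k-p)\,n_p .
\end{equation}
This is the Hartree-Fock expression, but the $n_p$ are the exact occupation numbers.

Until Theorem \ref{thmF} we work with finitely many modes $a_1,\dots,a_M$. Let $\Gamma$ be a strictly positive density matrix commuting with $\hat N$. Adjoin fermionic modes $b_1,\dots,b_M$ in their vacuum, and let $\langle\cdot\rangle$ denote the average in the joint state. Then $\langle Zb_j\rangle=0$ for every operator $Z$. For $0\leq\eta\leq1$ the outputs of the beam splitter,
\begin{equation}\label{BS}
c_j=\sqrt\eta\,a_j+\sqrt{1-\eta}\,b_j,\qquad c'_j=\sqrt{1-\eta}\,a_j-\sqrt\eta\,b_j,
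\end{equation}
form $2M$ canonical fermionic modes. Denote the state of the modes $c_j$ by $\Gamma_\eta$. The modes $c'_j$ are then in the state $\Gamma_{1-\eta}$.

Let $O$ be a normal-ordered product of $r$ creation and $r$ annihilation operators. Its average in $\Gamma_\eta$ is $\eta^r$ times its average in $\Gamma$, and products with unequal numbers average to zero. Hence $\Gamma_\eta$ commutes with $\hat N$, $\Gamma_0$ is the vacuum, and $(\Gamma_s)_\eta=\Gamma_{s\eta}$. Since $\sum_j a_j^\dagger Oa_j=(\hat N-r)O$, we also have
\begin{equation}\label{flow}
\eta\,\partial_\eta\Gamma_\eta=\hat N\Gamma_\eta-\sum_j a_j\Gamma_\eta a_j^\dagger .
\end{equation}
For $\eta>0$ the state $\Gamma_\eta$ is strictly positive. Indeed, $\Gamma$ dominates a multiple of the maximally mixed state, which is mapped to the product state with occupations $\eta/2$. With $S$ the von Neumann entropy, put
\begin{equation}
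\Phi(\Gamma)=S(\Gamma)-\partial_\eta S(\Gamma_\eta)\big|_{\eta=1}.
\end{equation}

\begin{lemma}\label{lemId}
Let $\Gamma$ be the Gibbs state at $T>0$ of $K=K_1+W$, where $K_1$ is a one-body and $W$ a two-body operator, both conserving $\hat N$. Then $PV-\Eint=T\,\Phi(\Gamma)$.
\end{lemma}

\begin{proof}
We have $-T\ln\Gamma=K+PV$. Therefore $TS(\Gamma)=\langle K_1\rangle+\Eint+PV$, while at $\eta=1$
\[
T\partial_\eta S(\Gamma_\eta)=\partial_\eta\Tr K\Gamma_\eta=\langle K_1\rangle+2\Eint .\qedhere
\]
\end{proof}

Lemma \ref{lemId} is a form of the Galitskii-Migdal-Koltun sum rule \cite{GM,MP}. To estimate $\Phi$ we consider one mode $a=a_j$ at a time and drop the index $j$. Let $|u\rangle$ be common eigenvectors of $\Gamma$ and $\hat N$, with $\Gamma|u\rangle=p_u|u\rangle$, and write $Z_{vu}=\langle v|Z|u\rangle$. Let $\nu$ be the measure on $(0,1)$ that, for each pair $u,v$, places the weight
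\begin{equation}
(p_u+p_v)\,|a_{vu}|^2\qquad\text{at the point}\qquad f_{vu}=\frac{p_u}{p_u+p_v}.
\end{equation}
Its total mass is $\langle\{a^\dagger,a\}\rangle=1$, and its mean is $n=\langle a^\dagger a\rangle$.

In a Gibbs state $f_{vu}=(1+e^{\omega/T})^{-1}$, where $\omega=K_{uu}-K_{vv}$. So $\nu$ is the usual spectral function, written in the variable $f$ instead of $\omega$. Its first moment in $\omega$ \cite{MP} is
\begin{equation}\label{moment}
T\int\ln\frac{1-f}{f}\,d\nu=\big\langle\{[a,K],a^\dagger\}\big\rangle=\xi .
\end{equation}

For $\tau<1$ define
\begin{equation}\label{GQ}
G(\tau)=\int\frac{d\nu}{1-\tau f},\qquad Q(\tau)=\int\frac{f^2\,d\nu}{1-\tau f},\qquad\text{so that}\quad G=1+\tau n+\tau^2Q .
\end{equation}
The same objects for the state $\Gamma_\eta$ are denoted $\nu_\eta$, $G_\eta$, $Q_\eta$. The mean of $\nu_\eta$ is $\eta n$. On the operators of all $2M$ modes we introduce the form
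\begin{equation}
(Z,Z')_\tau=\langle\{Z^\dagger,Z'\}\rangle-\tau\langle Z^\dagger Z'\rangle .
\end{equation}
It is positive semidefinite, because $\|Z\|_\tau^2:=(Z,Z)_\tau=\langle ZZ^\dagger\rangle+(1-\tau)\langle Z^\dagger Z\rangle$. Forms of this kind are familiar from the variational formula for the relative entropy \cite{Kosaki}.

\begin{lemma}\label{lemRep}
For $\tau<1$ there are odd polynomials $X_\tau,Y_\tau$ in the $a_j,a_j^\dagger$ such that, for every operator $Z$ of the $2M$ modes,
\begin{equation}\label{rep}
(Z,X_\tau)_\tau=\langle Z^\dagger a\rangle,\qquad (Z,Y_\tau)_\tau=\langle\{Z^\dagger,a\}\rangle .
\end{equation}
Moreover, $\|X_\tau\|_\tau^2=Q(\tau)$ and $\|Y_\tau\|_\tau^2=G(\tau)$.
\end{lemma}

\begin{proof}
Set $(Y_\tau)_{vu}=a_{vu}/(1-\tau f_{vu})$ and $(X_\tau)_{vu}=f_{vu}(Y_\tau)_{vu}$. Both operators lower the particle number by one, so they are odd. For operators of the $a$-modes,
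\[
(Z,Z')_\tau=\sum_{u,v}(p_u+p_v)(1-\tau f_{vu})\,\overline{Z_{vu}}\,Z'_{vu}.
\]
This gives the two norms, and gives \eqref{rep} for such $Z$.

Now let $Z$ be general. The projector $\Pi$ onto the $b$-vacuum commutes with all operators of the $a$-modes. Hence both sides of \eqref{rep} are unchanged when $Z$ is replaced by $\Pi Z\Pi$. On the range of $\Pi$ the latter acts as an operator of the $a$-modes.
\end{proof}

\subsection{Inequalities}

The following lemma is the key step. It produces the term $NT$.

\begin{lemma}\label{lemSuper}
The function $\psi(\eta)=\int f\ln(f/\eta)\,d\nu_\eta$ satisfies
\begin{equation}\label{psi}
\int_0^1\psi(\eta)\,\frac{d\eta}{\eta}\leq\psi(1).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\psi$ is superadditive. Fix $\tau<0$ and $0<\eta<1$, and put $\eta'=1-\eta$. Let $X$ be the first operator of Lemma \ref{lemRep} for the state $\Gamma_\eta$ and the parameter $\tau/\eta$, written in the modes $c_j$. Let $X'$ be the one for $\Gamma_{\eta'}$ and $\tau/\eta'$, written in the modes $c'_j$. Define
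\[
Z=\frac{X}{\sqrt\eta}+\frac{X'}{\sqrt{\eta'}},\qquad R=\frac1\eta\, Q_\eta(\tau/\eta)+\frac1{\eta'}\,Q_{\eta'}(\tau/\eta').
\]
Since $\langle X^\dagger b\rangle=0$, we have $\sqrt\eta\,\langle X^\dagger a\rangle=\langle X^\dagger c\rangle=Q_\eta(\tau/\eta)$, and similarly for $X'$. Thus $\langle Z^\dagger a\rangle=R$.

The operators $X$ and $X'$ are odd and belong to disjoint sets of modes, so $\{X^\dagger,X'\}=0$. This fact and the operator convexity of $Z\mapsto Z^\dagger Z$ give, respectively,
\[
\{Z^\dagger,Z\}=\frac{\{X^\dagger,X\}}{\eta}+\frac{\{X'^\dagger,X'\}}{\eta'},\qquad
Z^\dagger Z\leq\frac{X^\dagger X}{\eta^2}+\frac{X'^\dagger X'}{\eta'^2}.
\]
Because $\tau<0$, it follows that
\[
\|Z\|^2_\tau\leq\eta^{-1}\|X\|^2_{\tau/\eta}+\eta'^{-1}\|X'\|^2_{\tau/\eta'}=R .
\]
By \eqref{rep} and the Cauchy-Schwarz inequality, $R=(Z,X_\tau)_\tau\leq\sqrt{R\,Q(\tau)}$, that is, $R\leq Q(\tau)$. Integration over $-\Lambda<\tau<0$ yields
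\[
\int f\ln\Big(1+\frac{\Lambda f}{\eta}\Big)d\nu_\eta+\int f\ln\Big(1+\frac{\Lambda f}{\eta'}\Big)d\nu_{\eta'}\leq\int f\ln(1+\Lambda f)\,d\nu .
\]
Subtract $n\ln\Lambda=(\eta n+\eta' n)\ln\Lambda$ from both sides and let $\Lambda\to\infty$. The result is $\psi(\eta)+\psi(1-\eta)\leq\psi(1)$.

If $\Gamma$ is replaced by $\Gamma_s$, then $\psi(\eta)$ is replaced by $\psi(s\eta)+\eta\,sn\ln s$. The added term is linear in $\eta$ and cancels in the last inequality. Hence
\begin{equation}\label{super}
\psi(\eta_1)+\psi(\eta_2)\leq\psi(\eta_1+\eta_2)\qquad(\eta_1,\eta_2>0,\ \ \eta_1+\eta_2\leq1).
\end{equation}

Next we use a known elementary argument for superadditive sequences. Take a uniformly random permutation of $L$ objects, with cycle lengths $l_1,l_2,\dots$. By \eqref{super}, $\sum_i\psi(l_i/L)\leq\psi(1)$. The mean number of cycles of length $l$ is $1/l$, so averaging gives
\[
\sum_{l=1}^L\frac{\psi(l/L)}{l}\leq\psi(1).
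\]
The left-hand side is a Riemann sum for the integral in \eqref{psi}. The function $\psi(\eta)/\eta$ is continuous on $(0,1]$, and by Jensen's inequality it is bounded below by $n\ln n$. Fatou's lemma therefore gives \eqref{psi} as $L\to\infty$.
\end{proof}

The next lemma adapts the projection proof of Stam's inequality \cite{Stam}.

\begin{lemma}\label{lemStam}
For $\tau<1$ and $0<\eta\leq1$,
\begin{equation}
\frac1{G_\eta(\tau)}\geq\frac{\eta}{G(\tau)}+1-\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the second operator of Lemma \ref{lemRep} for $\Gamma_\eta$, written in the modes $c_j$. Then $\|Y\|_\tau^2=\langle\{Y^\dagger,c\}\rangle=G_\eta$, and $\{Y^\dagger,c'\}=0$ because $Y$ is odd. Inverting \eqref{BS} gives $a=\sqrt\eta\,c+\sqrt{1-\eta}\,c'$ and $b=\sqrt{1-\eta}\,c-\sqrt\eta\,c'$. Consequently
\[
(Y,Y_\tau)_\tau=\langle\{Y^\dagger,a\}\rangle=\sqrt\eta\,G_\eta,\qquad
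(Y,b)_\tau=\langle\{Y^\dagger,b\}\rangle=\sqrt{1-\eta}\,G_\eta .
\]
Also $\|Y_\tau\|^2_\tau=G$, $\|b\|_\tau^2=1$ and $(b,Y_\tau)_\tau=\langle\{b^\dagger,a\}\rangle=0$. Bessel's inequality now reads $G_\eta\geq\eta G_\eta^2/G+(1-\eta)G_\eta^2$.
\end{proof}

\begin{lemma}\label{lemEnt}
Let $x_j=\int\ln\frac f{1-f}\,d\nu$, with $\nu$ the measure of the mode $a_j$. Then
\begin{equation}\label{ent}
\Phi(\Gamma)\geq\sum_{j=1}^M\max\Big\{\ln\frac1{1-n_j},\ \ln(1+e^{x_j})\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{flow} gives $\eta\,\partial_\eta S(\Gamma_\eta)=-\sum_jJ_j(\eta)$, where for each mode
\[
J(\eta)=\int f\ln\frac f{1-f}\,d\nu_\eta=\psi(\eta)+\eta n\ln\eta+\int_0^1Q_\eta(\tau)\,d\tau .
\]
Since $S(\Gamma_0)=0$, we have $\Phi=\sum_j\phi_j$ with
\begin{align*}
\phi&=J(1)-\int_0^1J(\eta)\frac{d\eta}\eta\\
&=\Big[\psi(1)-\int_0^1\psi(\eta)\frac{d\eta}{\eta}\Big]+n+\int_0^1\!d\tau\int_0^1\!d\eta\,\Big(Q-\frac{Q_\eta}\eta\Big).
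\end{align*}
The square bracket is finite and nonnegative by Lemma \ref{lemSuper} and its proof. By \eqref{GQ} and Lemma \ref{lemStam}, for $0<\tau<1$,
\[
\tau^2\Big(Q-\frac{Q_\eta}\eta\Big)=G-1-\frac{G_\eta-1}{\eta}\geq G-1-\frac{G-1}{\eta+(1-\eta)G}\geq0 .
\]
In particular $0\leq Q_\eta/\eta\leq Q$, so all the integrals converge absolutely. Integrating over $\eta$ we obtain
\begin{equation}\label{phi}
\phi\geq n+\int_0^1\frac{\chi(G(\tau))}{\tau^2}\,d\tau,\qquad\chi(y)=y-1-\ln y .
\end{equation}

It remains to bound the right-hand side in two ways. Jensen's inequality gives $G\geq(1-\tau n)^{-1}$ for all $\tau<1$, and
\begin{equation}\label{anti}
\frac1{\tau^2}\,\chi\Big(\frac1{1-\tau n}\Big)=-\partial_\tau\frac{\ln(1-\tau n)}{\tau}.
\end{equation}
The function $\chi$ increases on $[1,\infty)$. Hence the integral in \eqref{phi} is at least $-\ln(1-n)-n$, and $\phi\geq-\ln(1-n)$.

For $\tau<0$ we have $(1-\tau n)^{-1}\leq G\leq1$, and $\chi$ decreases on $(0,1]$. By \eqref{anti}, $\int_{-\infty}^0\chi(G)\,\tau^{-2}d\tau\leq n$. Thus \eqref{phi} implies
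\[
\phi\geq\int_{-\infty}^1\frac{\chi(G)}{\tau^2}\,d\tau .
\]
Take any $z\in(0,1)$. The inequality $\ln y\leq y-1$ at $y=(1-\tau z)G$ gives
\[
\frac{\chi(G)}{\tau^2}\geq\frac{\tau zG+\ln(1-\tau z)}{\tau^2}
=\partial_\tau\Big[-\frac{\ln(1-\tau z)}{\tau}+z\int\ln\frac{1-\tau z}{1-\tau f}\,d\nu\Big].
\]
The expression in square brackets is smooth at $\tau=0$. Evaluating it at $\tau=1$ and at $\tau\to-\infty$, we find
\[
\phi\geq-z\ln z-(1-z)\ln(1-z)+zx .
\]
The maximum over $z$ equals $\ln(1+e^x)$.
\end{proof}

We return to the Hamiltonian \eqref{K} and state the main result of this section.

\begin{theorem}\label{thmF}
For every $V$, $\mu$ and $T>0$,
\begin{equation}\label{mainT}
PV\;\geq\;\Eint+qT\sum_k\max\Big\{\ln\frac1{1-n_k},\ \ln\big(1+e^{-\xi_k/T}\big)\Big\}.
\end{equation}
At $T=0$,
\begin{equation}\label{main0}
PV\;\geq\;\Eint+q\sum_k\max\{-\xi_k,\,0\}.
\end{equation}
\end{theorem}

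\begin{proof}
Restrict the quadratic form of $K$ to the modes with $|k|\leq\kappa$. For the truncated system \eqref{mainT} follows from Lemmas \ref{lemId} and \ref{lemEnt}, since $x_j=-\xi_j/T$ by \eqref{moment}.

To remove the cutoff, let $O$ be one of $W$, $\hat N$, $a^\dagger_{k\sigma}a_{k\sigma}$. By stability, $K+sO$ has a finite partition function for small $|s|$. Vectors involving finitely many modes are a form core for it. By the min-max principle, the truncated eigenvalues decrease to the exact ones as $\kappa\to\infty$, and so the functions $\ln\Tr e^{-(K+sO)/T}$ converge. They are convex in $s$, and their limit is differentiable at $s=0$. Hence their derivatives $-\langle O\rangle/T$ converge too.

Thus $P$, $\Eint$, $N$ and each $n_k$ converge. Convergence of the nonnegative $n_k$ together with their sum implies convergence in $\ell^1$. As $\hat U$ is bounded, each $\xi_k$ converges as well. All terms of the sum in \eqref{mainT} are nonnegative, so Fatou's lemma gives \eqref{mainT}.

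Finally, let $T\to0$ at fixed $V$. The averages tend to their ground state values, and $T\ln(1+e^{-\xi/T})\geq\max\{-\xi,0\}$. Fatou's lemma gives \eqref{main0}.
\end{proof}

At $T=0$ there is also a direct derivation from the two sum rules of \cite{GM,MP}. They state that $PV-\Eint=\sum_j\langle a_j^\dagger(K+PV)a_j\rangle$, and that the $j$th term equals $\langle a_j(K+PV)a_j^\dagger\rangle-\xi_j$. Since $K+PV\geq0$, that term is at least $\max\{-\xi_j,0\}$.

We now eliminate the occupation numbers. Let $P_0(T,\mu)$ be the pressure of the ideal gas with $q$ internal states, and put
\begin{equation}
\bar U=\hat U(0)-\frac1q\,\inf_k\hat U(k).
\end{equation}
If $\hat U\geq0$ and $\hat U$ vanishes at infinity, then $\bar U$ is simply $\int U(\bm r)\,d\bm r$.

\begin{corollary}
Inequality \eqref{closed} holds for all $T\geq0$ in every finite box. It holds in the thermodynamic limit wherever the limiting pressure exists and is differentiable in $(\mu,g)$.
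\end{corollary}

\begin{proof}
In Theorem \ref{thmF} use $-\ln(1-n_k)\geq n_k$ and $\xi_k\leq\epsilon_k-\mu+g\bar U\rho$. The pressure is convex in $(\mu,g)$, and $(\rho,-\eint/g)$ is a subgradient of it. Subgradients of convergent convex functions converge at points where the limit is differentiable.
\end{proof}

The same convexity argument carries the bound $P\geq\eint+\rho T$ over to any other limit in which the pressure converges, with $\eint=-g\,\partial_gP$. This covers increasing limits of bounded stable potentials, in particular hard cores.

For comparison with \cite{ISL}, let $\varepsilon(\rho,g)$ be the ground state energy per particle in the thermodynamic limit. At $T=0$, \eqref{closed} reads
\begin{equation}\label{eps}
\rho\,\partial_\rho\varepsilon-g\,\partial_g\varepsilon\;\geq\;\frac1\rho\,P_0\big(0,\ \partial_\rho(\rho\varepsilon)-g\bar U\rho\big).
\end{equation}
Inequality \eqref{old} is the same statement with zero on the right.

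\subsection{Illustrations}

\subsubsection{Ideal and weakly correlated gases}

For $g=0$ the two entries of the maximum in \eqref{mainT} coincide, and \eqref{mainT} and \eqref{main0} are equalities. Neither entry can therefore be replaced by a larger function of $n_k$ or $\xi_k$. The dilute limit shows that the coefficient of $NT$ is optimal as well.

The error can also be bounded at nonzero coupling. Let $P_*V=qT\sum_k\ln(1+e^{-\xi_k/T})$, and let
\[
E_{\rm HF}=\frac q2\sum_k(\xi_k-\epsilon_k+\mu)\,n_k
\]
be the value that Wick's theorem would assign to $\Eint$. Apply the Gibbs variational principle to the Hamiltonian $\sum\xi_ka^\dagger_{k\sigma}a_{k\sigma}$, with the exact Gibbs state as the trial state. This gives $P_*V\geq PV+\Eint-2E_{\rm HF}$. Together with Theorem \ref{thmF},
\begin{equation}
0\;\leq\; PV-\Eint-P_*V\;\leq\;2\,(E_{\rm HF}-\Eint).
\end{equation}
So the bound is accurate up to twice the correlation part of the interaction energy.

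\subsubsection{Contact interaction in one dimension}

Take $q=2$ and $U(x)=\delta(x)$, the Gaudin-Yang model. The interaction is form bounded by the kinetic energy at each particle number, so the cutoff argument applies unchanged. Here $\hat U\equiv1$ and $\bar U=1/2$, and at $T=0$
\begin{equation}\label{GY}
P\geq\eint+\frac{4\sqrt{2m}}{3\pi}\,\max\{\mu-g\rho/2,\,0\}^{3/2}.
\end{equation}
With $\gamma=mg/\rho$, the known weak-coupling series \cite{MR} is
\[
\varepsilon=\frac{\rho^2}{2m}\Big(\frac{\pi^2}{12}+\frac\gamma2-\frac{\gamma^2}{12}+\dots\Big).
\]
Inserting it, we find that the right-hand side of \eqref{GY} accounts for a fraction $1-3\gamma^2/(2\pi^2)+\dots$ of the pressure. Inequality \eqref{old} accounts for a fraction $3\gamma/\pi^2+\dots$.

\subsubsection{Strong coupling}

At $T>0$ the added term is at least $NT$, however strong the interaction is. For example, every Fermi gas with $U\geq0$ has $P\geq\rho T$, even if $U$ is not monotone and the virial has no definite sign. At $T=0$ the situation is less favourable. Inequality \eqref{eps} improves on \eqref{old} strictly when $\mu>g\bar U\rho$ and reduces to it otherwise. For non-integrable potentials, such as the Calogero-Sutherland one, we obtain no gain at $T=0$.

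\section{Bosons}

\subsection{Inequalities}

Consider spinless bosons with the Hamiltonian \eqref{K}. We assume $W\geq\delta\hat N^2-C\hat N$ in the given box, with some $\delta>0$. To allow for a broken gauge symmetry, we add to $K$ a source
\[
\frac12\sum_k\lambda_k\,(a_k^\dagger a^\dagger_{-k}+a_{-k}a_k),
\]
where the $\lambda_k=\lambda_{-k}$ are real and only finitely many are nonzero. The case $\lambda_k\equiv0$ is included. The averages $\alpha_k=\langle a_{-k}a_k\rangle$ are real, because $K$ is real in the occupation number basis. Define
\begin{align}
A_k&=\epsilon_k-\mu+\frac gV\sum_p\big[\hat U(0)+\hat U(k-p)\big]n_p,\\
B_k&=\lambda_k+\frac gV\sum_p\hat U(k-p)\,\alpha_p,\qquad \omega_k=\sqrt{A_k^2-B_k^2}.
\end{align}

We use the linear entropy power inequality of K\"onig and Smith (\cite[Theorem VII.1]{KS}; see \cite{DT} for a proof that settles the regularity issues). Let finitely many bosonic modes $a_j$ and $b_j$ be in independent states $\Gamma$ and $\Omega$ with finite mean particle numbers. Then for $0\leq t\leq 1$ the state $\Gamma^{(t)}$ of the modes $\sqrt{1-t}\,a_j+\sqrt t\,b_j$ satisfies
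\begin{equation}\label{EPI}
S(\Gamma^{(t)})\geq(1-t)S(\Gamma)+tS(\Omega).
\end{equation}

\begin{theorem}\label{thmB}
For every $V$, $\mu$ and $T\geq0$, one has $A_k\geq|B_k|$ and
\begin{equation}\label{mainB}
PV\;\geq\;\Eint+\sum_k\Big[\frac{A_k-\omega_k}2-T\ln\big(1-e^{-\omega_k/T}\big)\Big].
\end{equation}
At $T=0$ the logarithmic term is omitted.
\end{theorem}

\begin{proof}
Take $T>0$ and impose the cutoff $|k|\leq\kappa$. Let $\Gamma$ be the Gibbs state and let $\Omega$ be any centred Gaussian state. Put $K_1=K-W$ and
\[
K_*=\sum_k\Big[A_ka_k^\dagger a_k+\frac{B_k}2\,(a_k^\dagger a_{-k}^\dagger+a_{-k}a_k)\Big].
\]
Both states commute with $(-1)^{\hat N}$, so odd moments vanish. Also, $\Gamma$ commutes with the total momentum. Expanding the normal-ordered Hamiltonian, we get
\begin{align*}
\Tr K\Gamma^{(t)}&=(1-t)\langle K_1\rangle+t\Tr K_1\Omega\\
&\qquad+(1-t)^2\Eint+t(1-t)\Tr(K_*-K_1)\Omega+t^2\Tr W\Omega\\
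&=(1-t)\langle K\rangle+t\,\big(\Tr K_*\Omega-\Eint\big)+O(t^2).
\end{align*}
The Gibbs variational principle and \eqref{EPI} now give
\begin{align*}
-PV&\leq\Tr K\Gamma^{(t)}-TS(\Gamma^{(t)})\\
&\leq-(1-t)PV+t\,\big(\Tr K_*\Omega-TS(\Omega)-\Eint\big)+O(t^2).
\end{align*}
Letting $t\to0$, we obtain
\[
PV-\Eint\geq TS(\Omega)-\Tr K_*\Omega .
\]
If $A_k\leq|B_k|$ for some $k$, squeezed thermal states of the modes $\pm k$ make the right-hand side arbitrarily large. Hence $A_k>|B_k|$ for all $k$, and we may take for $\Omega$ the Gibbs state of $K_*$. A Bogoliubov transformation then gives \eqref{mainB}.

The cutoff is removed as in Theorem \ref{thmF}. To the list of observables $O$ we add the pair operator whose average is $\sum_p\hat U(k-p)\alpha_p$. It is bounded by a multiple of $\hat N+1$, because $\hat U$ is square summable. The form domain of $K+sO$ is that of the kinetic energy plus $\hat N^2$, so vectors with finitely many particles and modes are a form core. Thus $A_k$ and $B_k$ converge. All terms of the sum are nonnegative, and Fatou's lemma covers both $\kappa\to\infty$ and $T\to0$.
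\end{proof}

Without a source $B_k=0$. If moreover $U\geq0$, then $A_k\leq\epsilon_k-\mu+2g\rho\,\hat U(0)$, and \eqref{mainB} takes the closed form
\begin{equation}
P\geq\eint+P_0^{\rm Bose}\big(T,\ \mu-2g\rho\,\hat U(0)\big),
\end{equation}
where $P_0^{\rm Bose}$ is the pressure of the ideal Bose gas.

\subsection{Illustrations}

For the ideal gas the two sides of \eqref{mainB} coincide. At $T=0$ the added term is positive whenever some $B_k\neq0$. In a condensed phase one expects this to persist when the source is removed after the thermodynamic limit. With no source and $T=0$, the bound reduces to \eqref{old}.

As a formal check, consider the Bogoliubov approximation \cite{Bogoliubov} with $\hat U\geq0$. There
\[
B_k=\mu\,\frac{\hat U(k)}{\hat U(0)},\qquad A_k=\epsilon_k+B_k,\qquad
P=\frac{\mu^2}{2g\hat U(0)}+\frac1{2V}\sum_k(A_k-\omega_k).
\]
The second term of $P$ does not depend on $g$ at fixed $\mu$, so $\eint=-g\,\partial_gP$ equals the first term. Within this approximation \eqref{mainB} is therefore an equality, whereas \eqref{old} misses the whole zero-point term.

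\section{Summary and outlook}

We have strengthened the inequality $\Eint\leq PV$ and extended it to all temperatures. For fermions the result is Theorem \ref{thmF}. It is saturated by the ideal gas, adds a degeneracy pressure at $T=0$, and implies $PV\geq\Eint+NT$ at any coupling. For bosons the result is Theorem \ref{thmB}, whose added term has the Bogoliubov form.

Lemma \ref{lemEnt} makes no reference to the Hamiltonian. It therefore applies equally to lattice models and to mixtures of fermionic species. If $r$-body forces $W_r$ are present, the proof of Lemma \ref{lemId} shows that $\Eint$ is to be replaced by $\sum_r(r-1)\langle W_r\rangle$. Two questions are left open. One is whether $\Phi(\Gamma)\geq\sum_j\int\ln\frac1{1-f}\,d\nu$ always holds, which by Jensen's inequality would contain Lemma \ref{lemEnt}. The other is for which singular potentials a degeneracy term can be added at $T=0$.

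\end{document}
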